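\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\eps{\varepsilon}
\def\phi{\varphi}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Totally hyperbolic actions on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed connected $n$-manifold carries a totally hyperbolic action of $\R^n$ if and only if its tangent bundle is stably isomorphic to a sum of real line bundles. This settles the conjecture of Zung and Minh that every closed manifold carries such an action: it is true in dimensions at most three and false in every higher dimension. The actions are obtained by realising the manifold as a transversal to orbits, as in the quotient construction of moment-angle manifolds.
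\end{abstract}

\maketitle

\section{Introduction}
\emph{Totally hyperbolic actions} are effective actions of $\R^n$ on $n$-manifolds which are locally modelled on the action of positive diagonal matrices on~$\R^n$. They are integrable dynamical systems, and they are also real analogues of toric varieties. On a closed manifold such an action has finitely many orbits, and the closure of each open orbit is encoded by a complete simplicial fan, which need not be rational.

The study of these actions goes back to Camacho's work on surfaces~\cite{cama73}. The general theory is due to Zung and Minh~\cite{zu-mi14}. They attached to a \emph{nondegenerate} action of $\R^n$ on an $n$-manifold its \emph{toric degree}, the rank of the kernel of the action, and reduced the classification to the case of toric degree zero, which is the totally hyperbolic case. They classified totally hyperbolic actions by families of fans, constructed them on all closed surfaces, and conjectured that they exist on every closed manifold~\cite[\S5]{zu-mi14}. Bouloc~\cite{boul17} obtained relations for the numbers of open orbits and fixed points, and constructed actions on $S^3$ and~$\R P^3$. Other examples come from single fans, such as the real parts of toric and topological toric manifolds~\cite{i-f-m13}. To our knowledge neither an obstruction nor a general existence theorem was known in dimensions above two. Zung's survey~\cite{zung14} records the problem as open even for three-dimensional lens spaces.

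Here we solve the existence problem in all dimensions: \emph{a closed connected manifold has a totally hyperbolic action if and only if its tangent bundle is stably a sum of real line bundles} (Theorem~\ref{main}). Thus all closed $3$-manifolds and all homotopy spheres have such actions, while $\C P^2$ has none.

The method comes from the work of Panov and Ustinovsky~\cite{pa-us12}. They smoothed the moment-angle complex of a complete simplicial fan, a space assembled over a cubical complex, by showing that it is a cross-section for a free action of a vector group. We use this idea with the manifold given in advance, and construct both the ambient action and a cubical transversal of the prescribed diffeomorphism type. The ambient action does not have to be proper, since transversality alone allows commuting vector fields to descend.

In Section~2 we describe totally hyperbolic actions by logarithmic $1$-forms and explain how they pass to transversals. We also prove that the condition on the tangent bundle is necessary. This extends the splitting found by Davis and Januszkiewicz~\cite{da-ja91} for small covers.

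In Section~3 we start from a stable splitting of $TM$ and use the Gromov--Phillips theorem to map $M\times[-2,2]$ to $\R^{n+1}$ with folds along hyperplanes.

In Section~4 we pull back a fine hyperplane arrangement by this map, and construct commuting vector fields on $M\times[-2,2]$ with many invariant hypersurfaces parallel to each wall. One of the fields then crosses a slightly displaced copy of each wall in a direction that we may prescribe. Gaining flexibility by inserting parallel folds is in the spirit of Eliashberg's work~\cite{elia70}.

In Section~5 we assemble pieces of the displaced walls into a transversal diffeomorphic to~$M$. (For cubical approximations of submanifolds in another context see~\cite{b-h-v11}.) This proves the main theorem, which we then make explicit in several cases, including dimensions at most four.

\section{Hyperbolic frames and logarithmic forms}
All manifolds and maps are smooth. Let $N$ be a manifold of dimension~$d$ and $V$ a real vector space of the same dimension. A \emph{hyperbolic frame} on $N$ is a linear map $\mb v\mapsto X_{\mb v}$ from $V$ to vector fields on~$N$ with the following property. Each point is the origin of a chart $(x_1,\ldots,x_d)$ in which
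\begin{equation}\label{nform}
  X_{\mb v_i}=x_i\,\partial/\partial x_i\quad(i\le s),\qquad
  X_{\mb v_i}=\partial/\partial x_i\quad(i>s)
\end{equation}
for some $s\ge0$ and some basis $\mb v_1,\ldots,\mb v_d$ of~$V$. These fields commute, so on a closed manifold they generate an action of~$V$. The action is \emph{totally hyperbolic} if it is also effective. By the local normal form theorem and the formula for the toric degree in~\cite[\S\S2,~3]{zu-mi14}, this is the same as a nondegenerate action of toric degree zero.

\begin{construction}[logarithmic forms]
Let $Z\subset N$ be a \emph{normal crossing divisor}, that is, a closed subset given locally by an equation $x_1\cdots x_s=0$. The vector fields tangent to $Z$ are the sections of a vector bundle $T(\log Z)$, for which the fields~\eqref{nform} form a local basis (this is the $b$-tangent bundle of~\cite{melr93}). A \emph{logarithmic form} is a $V$-valued $1$-form $\omega$ on $N\setminus Z$ which near each point of $N$ can be written as
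\begin{equation}\label{logform}
  \omega=\sum_{i\le s}\mb v_i\,\frac{dx_i}{x_i}+dF,
\end{equation}
with constant $\mb v_i\in V$ and a smooth $V$-valued function~$F$. It defines a linear map from each fibre of $T(\log Z)$ to~$V$. We call $\omega$ \emph{nondegenerate} if all these maps are isomorphisms, and \emph{exact} if it is the differential of a function on $N\setminus Z$.
\end{construction}

\begin{lemma}\label{reduction}
Let $\omega$ be a nondegenerate logarithmic form on~$N$, and define the fields $X_{\mb v}$ by $\omega(X_{\mb v})=\mb v$. Then
\begin{itemize}
\item[(a)] the $X_{\mb v}$ form a hyperbolic frame; if $N$ is closed and $\omega$ is exact, they generate a totally hyperbolic action;
\item[(b)] if $X_{\mb u}$ is transverse to a hypersurface $M\subset N$, then the restriction of $\omega$ to~$M$, followed by the projection $V\to V/\R\mb u$, is a nondegenerate logarithmic form on~$M$, and it is exact if $\omega$ is.
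\end{itemize}
\end{lemma}
\begin{proof}
In~\eqref{logform} we have $\omega(x_i\,\partial/\partial x_i)=\mb v_i$ at the origin, so $\mb v_1,\ldots,\mb v_s$ are independent. Complete them to a basis and write $F=\sum_iF_i\mb v_i$, where we may assume $F(0)=0$. Put $x_i'=x_ie^{F_i}$ for $i\le s$ and $x_i'=F_i$ for $i>s$. By nondegeneracy the matrix $(\partial F_i/\partial x_j)_{i,j>s}$ is invertible at the origin, so the $x_i'$ are local coordinates. In these coordinates
\[
  \omega=\sum_{i\le s}\mb v_i\,dx'_i/x'_i+\sum_{i>s}\mb v_i\,dx_i',
\]
which gives~\eqref{nform}. If $N$ is closed and $\omega=d\Phi$ on the invariant set $N\setminus Z$, then $\Phi(\mb v\cdot p)=\Phi(p)+\mb v$ there, so the action is effective. This proves~(a).

The field $X_{\mb u}$ is tangent to all strata of~$Z$, so $M$ is transverse to them. We may therefore choose the charts at points of $M$ so that $M=\{x_d=0\}$ and $d>s$. Then $Z\cap M$ is a normal crossing divisor in~$M$, and its logarithmic tangent space is the hyperplane $dx_d=0$ in the fibre of $T(\log Z)$. This hyperplane is complementary to~$X_{\mb u}$, and (b) follows.
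\end{proof}

\begin{example}
Let $\Sigma$ be a complete simplicial fan in $\R^n$ with generators $\mb a_1,\ldots,\mb a_m$ and underlying complex~$\sK$. Let $U_\R(\sK)\subset\R^m$ consist of the points whose set of zero coordinates belongs to~$\sK$. By~\cite[Th.~2.2]{pa-us12}, restricted to real points, the group
\[
  R_\Sigma=\bigl\{(e^{t_1},\ldots,e^{t_m})\colon \textstyle\sum_it_i\mb a_i=0\bigr\}
\]
acts on $U_\R(\sK)$ freely and properly, and the quotient is a closed $n$-manifold, the real moment-angle manifold of~$\sK$. The form $\sum_i\mb a_i\,dx_i/x_i$ descends to a nondegenerate exact logarithmic form on the quotient. The corresponding totally hyperbolic action is that of $\R^m_>/R_\Sigma$.
\end{example}

We say that a real vector bundle is \emph{stably split} if it becomes isomorphic to a sum of line bundles after adding a trivial bundle.

\begin{theorem}\label{obstruction}
If a closed manifold $M$ has a hyperbolic frame, then $TM$ is stably split.
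\end{theorem}
\begin{proof}
For $\mb v\in V$, let $D_{\mb v}$ be the set of zeros of $X_{\mb v}$ at which its linearisation is a projection of rank one. In the chart~\eqref{nform}, the linearisation of the field of $\sum_ic_i\mb v_i$ at any of its zeros is $\mathrm{diag}(c_1,\ldots,c_s,0,\ldots,0)$, and zeros exist only if $c_i=0$ for $i>s$. So $D_{\mb v}$ meets the chart in $\{x_i=0\}$ if $\mb v=\mb v_i$ with $i\le s$, and misses it otherwise. Hence only finitely many of the sets $D_{\mb v}$ are nonempty, say $D_1,\ldots,D_m$. They are closed embedded hypersurfaces which meet transversely.

Choose line bundles $L_j$ with connections, and sections $z_j$ vanishing transversely along~$D_j$. By transversality the bundle map
\[
  \Psi\colon TM\oplus\R^m\to L_1\oplus\cdots\oplus L_m,\qquad
  (\xi,t)\mapsto(\nabla_\xi z_j-t_jz_j)_{j=1}^m,
\]
is surjective. Its kernel has rank $n=\dim M$. Since $X_{\mb v}$ is tangent to~$D_j$, we have $\nabla_{X_{\mb v}}z_j=f_j(\mb v)z_j$ for smooth functions $f_j(\mb v)$ depending linearly on~$\mb v$. Thus $(X_{\mb v},f_1(\mb v),\ldots,f_m(\mb v))$ is a section of $\ker\Psi$.

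Suppose that this section vanishes at the origin of a chart~\eqref{nform}. Then $\mb v=\sum_{i\le s}c_i\mb v_i$. If $D_j$ is the hypersurface $\{x_i=0\}$, then $f_j(\mb v)=c_i$ at the origin. Therefore $\mb v=0$. It follows that $\ker\Psi$ is trivial, and
\[
  TM\oplus\R^m\cong\R^n\oplus L_1\oplus\cdots\oplus L_m.\qedhere
\]
\end{proof}

\section{Folding maps and intersections of quadrics}
From now until the end of the proof of Theorem~\ref{main}, $M$ is a closed connected $n$-manifold, $n\ge1$, and $TM$ is stably isomorphic to $E=L_1\oplus\cdots\oplus L_r$. Set
\[
  d=n+1,\qquad m=r+d,\qquad G=\{\pm1\}^r.
\]
Choose vectors $\mb a_1,\ldots,\mb a_m\in\R^d$ such that any $d$ of them are independent, and put $l_k(y)=\langle\mb a_k,y\rangle$. For $I\subset\{1,\ldots,r\}$ with $|I|\le n$, the intersection of quadrics
\[
  Q_I=\bigl\{(y,\zeta)\in\R^d\times\R^I\colon l_i(y)=\zeta_i^2\text{ for }i\in I\bigr\}
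\]
is a $d$-manifold. Its projection to $\R^d$ folds along the hyperplanes $l_i=0$, $i\in I$. We shall map a thickening of $M$ to $\R^d$ with these local models.

\begin{construction}\label{model}
For $z\in\R^r$ let $I(z)=\{i\colon z_i=0\}$. Let $U$ be the set of points $(y,z,w)\in\R^d\times\R^r\times\R^r$ such that
\[
  l_i(y)=w_iz_i^2\quad(1\le i\le r),\qquad |I(z)|\le n,\qquad w_i>0\text{ for }i\in I(z).
\]
The last two conditions are open. The differentials of the $r$ equations are independent on~$U$, because the $l_i$ with $i\in I(z)$ are independent. So $U$ is a manifold of dimension $d+r$. The group $G$ acts on it by changing the signs of the~$z_i$. The group $R=\R^r_>$ acts freely by $z_i\mapsto t_iz_i$, $w_i\mapsto t_i^{-2}w_i$, and the two actions commute. Near a point with $I(z)=I$, the functions $y$ and $\zeta_i=z_i\sqrt{w_i}$, $i\in I$, define a submersion to~$Q_I$ whose fibres are the local $R$-orbits.
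\end{construction}

The space $U/R$ need not be Hausdorff, so we work with transversals. We use the following theorem of Gromov~\cite{grom69} and Phillips~\cite{phil70}. \emph{Let $B$ be a foliated manifold with normal bundle~$\mathcal N$, and let $W$ be a manifold without boundary and without compact components. Then every map $W\to B$ covered by a fibrewise surjective bundle map $TW\to\mathcal N$ is homotopic to a map transverse to the foliation.}

Let $N=M\times[-2,2]$, and let $f\colon N\to[-2,2]$ be the projection. The group $G$ acts on $\R^m$ by changing the signs of the first $r$ coordinates.

\begin{proposition}\label{folding}
There exist a map $\mu\colon N\to\R^d$, a principal $G$-covering $\widetilde N\to N$, an equivariant immersion $x=(x_1,\ldots,x_m)\colon\widetilde N\to\R^m$, and a function $g\colon\R\to\R_>$ with $g'>0$, which have the following properties. Let $p\in\widetilde N$ and $I=I(p)=\{k\colon x_k(p)=0\}$. Then
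\begin{itemize}
\item[(a)] $I\subset\{1,\ldots,r\}$, $|I|\le n$, and near $p$ the map $(\mu,(x_i)_{i\in I})$ is an immersion into~$Q_I$;
\item[(b)] for each $k\notin I$, one of the identities $|x_k|=\sqrt{l_k\circ\mu}$ and $|x_k|=g(l_k\circ\mu)$ holds near~$p$;
\item[(c)] the restriction of $f$ to the submanifold $\{x_i=0,\ i\in I\}$ has no critical points.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\widetilde M\to M$ be the fibre product of the double coverings associated with the~$L_i$. Sections of $E$ are equivariant maps $z\colon\widetilde M\to\R^r$. Choose $z$ generic, so that $|I(z)|\le n$ everywhere. Near a point with $I(z)=I$ we can solve $l_i(y)=z_i^2$, $i\in I$, for~$y$. Setting $w_i=1$ for $i\in I$ and $w_i=l_i(y)/z_i^2$ for $i\notin I$, we get a local $G$-invariant solution $(y,w)$ of the conditions defining~$U$. For fixed $z$ these conditions are convex in $(y,w)$. A partition of unity on $M$ therefore gives an equivariant map $\widetilde M\to U$.

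This map is a section $\phi$ of the bundle $B=(\widetilde M\times U)/G$ over~$M$. Foliate the manifold $B$ by the images of the sets $\widetilde M\times(R\text{-orbit})$. The normal bundle $\mathcal N$ of the foliation has rank~$d$. The normal bundle of $U$ in $\R^{d+2r}$ and the tangent bundle to the $R$-orbits are $G$-equivariantly trivial. Hence
\[
  \phi^*\mathcal N\oplus\R^{2r}\cong\R^d\oplus E\oplus\R^r.
\]
The bundles $\phi^*\mathcal N$ and $TM\oplus\R$ are thus stably isomorphic. They have the same rank, which exceeds $\dim M$, so they are isomorphic. The Gromov--Phillips theorem gives a map $M\times\R\to B$ transverse to the foliation. Pulling back the covering $\widetilde M\times U\to B$, we obtain a $G$-covering of $M\times\R$ with an equivariant map $(\mu,z,w)$ to $U$ which is transverse to the $R$-orbits. By Construction~\ref{model}, the map $(\mu,(\zeta_i)_{i\in I})$ is a local diffeomorphism to $Q_I$ near each point with $I(z)=I$.

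The sets $\{z_i=0,\ i\in I\}$ are closed submanifolds, and the projection to $\R$ is proper on each of them. By Sard's theorem there is an interval of common regular values. After an affine change of the $\R$-coordinate it contains $[-2,2]$. We now restrict everything to~$N$.

For $i\le r$, choose a compact invariant neighbourhood $W_i$ of $\{z_i=0\}$ in $\widetilde N$ on which $w_i>0$. Choose $\delta>0$ such that $|\zeta_i|>\delta$ on the frontier of $W_i$ for all~$i$. Let $g\colon\R\to\R_>$ satisfy $g'>0$, and $g(t)=\sqrt t$ for $t\ge\delta^2$. For $i\le r$, define $x_i=\zeta_i$ on~$W_i$ and $x_i=\sgn(z_i)\,g(l_i\circ\mu)$ outside~$W_i$. The two formulae agree near the frontier. For $k>r$ put $x_k=g(l_k\circ\mu)$. Properties (a)--(c) now hold. The last $d$ coordinates of $x$ determine $\mu$ smoothly, so $x$ is an immersion by~(a).
\end{proof}

We call the hypersurfaces $\{x_i=0\}\subset N$, $i\le r$, the \emph{folds}.

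\begin{lemma}\label{indep}
If $J\supset I(p)$ and $|J|\le d$, then the differentials $dx_k$, $k\in J$, are independent at~$p$.
\end{lemma}
\begin{proof}
Let $I=I(p)$. By~(a), the $dx_i$ with $i\in I$ are independent, and $d\mu$ maps their common kernel isomorphically onto $\bigcap_{i\in I}\ker l_i$. The functions $l_k$, $k\in J\setminus I$, are independent on this subspace. By~(b), each $dx_k$ with $k\notin I$ is a nonzero multiple of $l_k\circ d\mu$.
\end{proof}

\section{Hyperbolic frames from hyperplane arrangements}
Fix a number $\eta>0$, which will be the mesh of the arrangement.

\begin{construction}[walls]\label{walls}
For each $k=1,\ldots,m$ choose numbers
\[
  c_{k\nu}\in\bigl((\nu-1)\eta,\nu\eta\bigr),\qquad\nu=1,2,\ldots,
\]
stopping at the first $\nu$ with $\nu\eta>\max|x_k|$. By Proposition~\ref{folding}~(b), the function $l_k\circ\mu$ takes at most two values on the level set $\{|x_k|=c_{k\nu}\}\subset N$, namely $c_{k\nu}^2$ and $g^{-1}(c_{k\nu})$. So this level set splits into at most two compact hypersurfaces on which $l_k\circ\mu$ is constant. We call them the \emph{walls} of type $(k,\nu)$.

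For a wall $\Pi$ on which $l_k\circ\mu=\gamma$, put
\[
  \mb a_\Pi=\mb a_k,\qquad P_\Pi=\{y\in\R^d\colon l_k(y)=\gamma\},\qquad l_\Pi=l_k\circ\mu-\gamma.
\]
Near $\Pi$ the function $l_\Pi$ has the same sign as $|x_k|-c_{k\nu}$. For the fold $\Pi=\{x_i=0\}$ put $\mb a_\Pi=\mb a_i$ and $P_\Pi=\ker l_i$.

We choose the $c_{k\nu}$ one at a time, avoiding finitely many values at each step, so that each new hyperplane $P_\Pi$ differs from the previous ones and misses the origin and all points lying on $d$ of the previous ones. Then every nonzero point of $\R^d$ lies on at most $d$ hyperplanes, and the origin lies only on the hyperplanes of folds. Consequently at most $d$ walls and folds pass through any point of~$N$, and they have distinct indices~$k$.

A nonzero point $q\in\R^d$ lying on $d$ hyperplanes is called a \emph{vertex}. Choose $\mb u\in\R^d$ which is not in the span of any $d-1$ of the~$\mb a_k$, and such that the numbers $\langle\mb u,q\rangle$ are distinct for distinct vertices. For each vertex we have a unique expansion
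\[
  \mb u=\sum_{\Pi\colon q\in P_\Pi}\lambda_\Pi(q)\,\mb a_\Pi,
\]
and all $\lambda_\Pi(q)$ are nonzero. Finally, set $h=\langle\mb u,\mu\rangle\colon N\to\R$.
\end{construction}

Next we replace each wall by $2S$ parallel poles of a logarithmic form.

\begin{construction}\label{form}
Let $S\ge1$ be an integer, and let $\eps>0$ be small depending on all previous choices. For a wall $\Pi$ set $t_\Pi=l_\Pi/\eps$. Its \emph{collar} is the part of a fixed small neighbourhood of $\Pi$ where $|t_\Pi|\le2S+1$. Take a function $\chi\colon\R\to[0,1]$ which is supported in $(0,2S+1)$ and equals $1$ on $[\frac12,2S+\frac12]$. Define
\[
  \theta_\Pi=\chi(t_\Pi)\,\frac{\pi\,dt_\Pi}{\sin\pi t_\Pi}
\]
on the collar. The collar of the fold $\Pi=\{x_i=0\}$ is $\{x_i^2\le\eps\}$, and there we define
\[
  \theta_\Pi=\chi_0(x_i^2/\eps)\,\frac{dx_i}{x_i},
\]
where $\chi_0\ge0$ is supported in $(-1,1)$ and equals $1$ near~$0$. Extend all these forms by zero, and set
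\[
  \omega=d\mu+\sum_\Pi\mb a_\Pi\,\theta_\Pi,
\]
the sum being over all walls and folds.

By compactness, for small $\eps$ a set of collars has a common point only if the corresponding walls and folds do. In particular, the vectors $\mb a_\Pi$ of the collars containing a given point are independent, and there are at most $d$ of them. Let $Z$ be the union of the folds and the hypersurfaces $t_\Pi=1,\ldots,2S$ in the collars of the walls. By Lemma~\ref{indep}, $Z$ is a normal crossing divisor, and $\omega$ is a logarithmic form with residues $\pm\mb a_\Pi$. It is exact, since off its poles each $\theta_\Pi$ has a primitive which is a function of $t_\Pi$ or $x_i^2$ and vanishes near the frontier of the collar.
\end{construction}

\begin{lemma}\label{estimates}
There are constants $\Lambda,\delta>0$, depending only on $\mb u$ and the~$\mb a_k$, such that the following holds for every $S$ and all sufficiently small~$\eps$. The form $\omega$ is nondegenerate. For the field $X=X_{\mb u}$, the functions $\dot\mu=d\mu(X)$ and $\lambda_\Pi=\theta_\Pi(X)$ satisfy:
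\begin{itemize}
\item[(a)] $|\lambda_\Pi|\le\Lambda$ and $Xh\ge|\dot\mu|^2-\eps\Lambda^2$;
\item[(b)] if $|\dot\mu|<\delta$ at a point $p$ in the collar of a wall~$\Pi$, then there is a vertex $q\in P_\Pi$ with $|\mu(p)-q|=O(\eps)$ and $|\lambda_\Pi(p)-\lambda_\Pi(q)|\le\frac12|\lambda_\Pi(q)|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi$ be any vector in a fibre of $T(\log Z)$, and write for the moment $\dot\mu=d\mu(\xi)$ and $\lambda_\Pi=\theta_\Pi(\xi)$. Then
\begin{equation}\label{linear}
  \omega(\xi)=\dot\mu+\sum_\Pi\lambda_\Pi\mb a_\Pi.
\end{equation}
The vectors which occur here with nonzero coefficients are independent. So the Euclidean norm of $\lambda=(\lambda_\Pi)$ satisfies $|\lambda|\le C|\omega(\xi)-\dot\mu|$, where $C$ depends only on the~$\mb a_k$.

We claim that $\lambda_\Pi\langle\mb a_\Pi,\dot\mu\rangle\ge-\eps\lambda_\Pi^2$ for each~$\Pi$. For a fold we have $\langle\mb a_\Pi,d\mu\rangle=2x_i^2\cdot dx_i/x_i$ on the collar, so the left hand side is nonnegative. For a wall we have $\langle\mb a_\Pi,d\mu\rangle=\eps\,dt_\Pi$. Where $\chi=1$, the left hand side equals $\eps\lambda_\Pi^2\sin(\pi t_\Pi)/\pi$. Where $0<\chi<1$, it is nonnegative because $\sin\pi t_\Pi>0$. Where $\chi=0$, it vanishes. This proves the claim, and~\eqref{linear} gives
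\begin{equation}\label{positive}
  \langle\omega(\xi),\dot\mu\rangle\ge|\dot\mu|^2-\eps|\lambda|^2.
\end{equation}
If $\eps C^2\le\frac14$, the right hand side is at least $\frac12|\dot\mu|^2-\frac12|\omega(\xi)|^2$. Hence
\[
  |\dot\mu|\le3|\omega(\xi)|,\qquad|\lambda|\le4C|\omega(\xi)|.
\]

Suppose that $\omega(\xi)=0$, so that $\dot\mu=0$ and $\lambda=0$. The image of $\xi$ in $TN$ is tangent to all folds through the given point, and $\mu$ is an immersion on their intersection. So this image is zero. The remaining components of~$\xi$, those along the logarithmic basis vectors, are then the numbers $\pm\lambda_\Pi$. Thus $\xi=0$, and $\omega$ is nondegenerate.

Taking $\xi=X$ in~\eqref{positive} we obtain~(a) with $\Lambda=4C|\mb u|$. Let $\delta$ be smaller than the distance from $\mb u$ to the span of any $d-1$ of the~$\mb a_k$. If $|\dot\mu|<\delta$ at~$p$, then~\eqref{linear} shows that $p$ lies in $d$ collars. If one of them belongs to a wall, their hyperplanes meet at a vertex~$q$, which is within $O(\eps)$ of~$\mu(p)$. Moreover,
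\[
  \sum_\Pi\bigl(\lambda_\Pi(p)-\lambda_\Pi(q)\bigr)\mb a_\Pi=-\dot\mu.
\]
The numbers $\lambda_\Pi(q)$ are coefficients of $\mb u$ in bases formed by the~$\mb a_k$, so they belong to a fixed finite set of nonzero numbers. After decreasing $\delta$ we get~(b).
\end{proof}

The sign of $\lambda_\Pi(q)$ varies from vertex to vertex, so $X$ is in general not transverse to any level set of~$t_\Pi$. Having many poles lets us correct this by tilting the level set.

\begin{proposition}\label{crossing}
One can choose $S$, and functions $\beta_\Pi\colon\R\to\R$ mapping $h(N)$ into $[2,2S-1]$, such that the following holds for all sufficiently small~$\eps$. For each wall $\Pi$ of type $(k,\nu)$,
\[
  (-1)^\nu X\bigl(t_\Pi-\beta_\Pi(h)\bigr)>0
\]
at the points of its collar where $|t_\Pi-\beta_\Pi(h)|\le\frac18$.
\end{proposition}
\begin{proof}
Put $s=(-1)^\nu$. Choose $\beta=\beta_\Pi$ so that $-s\beta'\ge4\Lambda/\delta^2$ everywhere, and so that
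\[
  s\,\lambda_\Pi(q)\sin\pi\beta(\langle\mb u,q\rangle)=|\lambda_\Pi(q)|
  \quad\text{for every vertex }q\in P_\Pi.
\]
The second condition prescribes $\beta$ modulo $2$ at finitely many distinct points, so it is compatible with the first. Adding an even integer we get $\beta\ge2$ on $h(N)$. Then we choose $S$ large enough for all walls.

At the points in question $\chi(t_\Pi)=1$, and therefore
\[
  sX\bigl(t_\Pi-\beta(h)\bigr)=\frac{s\lambda_\Pi\sin\pi t_\Pi}{\pi}+|\beta'(h)|\,Xh.
\]
We use Lemma~\ref{estimates}. If $|\dot\mu|\ge\delta$, then $Xh\ge\delta^2/2$ for small~$\eps$, and the sum is at least $-\Lambda/\pi+2\Lambda>0$. If $|\dot\mu|<\delta$, let $q$ be the vertex given by part~(b). For small $\eps$ we have $|t_\Pi-\beta(\langle\mb u,q\rangle)|\le\frac14$, so the first term is at least $|\lambda_\Pi(q)|/(2\sqrt2\,\pi)$. The second term is at least $-\eps\Lambda^2\max_{h(N)}|\beta'|$. As $\beta$ does not depend on~$\eps$, the sum is again positive for small~$\eps$.
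\end{proof}

\section{Cubical transversals and the existence theorem}
We shall approximate $M\times\{0\}$ by a hypersurface built from pieces of the tilted walls. First we extend $f$ locally to functions on~$\R^m$.

Let $N_1=M\times[-1,1]$, and let $\widetilde N_1$ be its preimage in~$\widetilde N$. Give $\widetilde N$ the metric induced by the immersion~$x$. The normal exponential map of $x$ is a local diffeomorphism near the zero section. For $p\in\widetilde N_1$, take its local inverse sending $x(p)$ to~$p$, project to~$\widetilde N$, and compose with~$f$. This gives a function $F_p$ on a ball around $x(p)$ whose radius is independent of~$p$. The functions $F_p$ have uniformly bounded derivatives, depend equivariantly on~$p$, and $F_{p'}$ agrees with $F_p$ on their common domain when $p'$ is close to~$p$. Furthermore,
\begin{equation}\label{gradient}
  F_p(x(p))=f(p),\qquad \partial_kF_p(x(p))=dx_k(\nabla f(p)).
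\end{equation}

\begin{lemma}\label{monotone}
There exist $\rho>0$ and a vector field $Y$ on $N_1$ with $Yf>0$ such that, for all $p\in\widetilde N_1$ and all~$k$,
\[
  (Yx_k)(p)\cdot\partial_kF_p\ge0\quad\text{on the cube }\{y\in\R^m\colon|y-x(p)|_\infty\le\rho\}.
\]
\end{lemma}
\begin{proof}
The conditions on $Y$ are convex and $G$-invariant. By compactness and a partition of unity, it suffices to construct $Y$ near a given point~$p$. Let $\xi=\nabla f(p)$, $I=I(p)$ and $J=\{k\colon dx_k(\xi)=0\}$.

The kernel of $d\mu$ at $p$ is annihilated by the $dx_k$ with $k\notin I$, so it is orthogonal to the submanifold $\{x_i=0,\ i\in I\}$. By Proposition~\ref{folding}~(c), the vector $\xi$ is not orthogonal to this submanifold. Hence $d\mu(\xi)\ne0$. By parts (a) and~(b) of the same proposition, $l_k(d\mu(\xi))=0$ for all $k\in I\cup J$. Therefore $|I\cup J|<d$, and the $dx_k$ with $k\in J$ are independent at~$p$ by Lemma~\ref{indep}.

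We can thus extend $\xi$ to a local field $Y$ with $Yx_k\equiv0$ for $k\in J$. For $k\notin J$, formula~\eqref{gradient} gives $(Yx_k)(p)\,\partial_kF_p(x(p))=dx_k(\xi)^2>0$. This inequality and the inequality $Yf>0$ persist nearby.
\end{proof}

Now fix a small $\eta<\rho/4$, and make the choices of Section~4 for this~$\eta$. The number $\eps$ is chosen last.

\begin{construction}[step coordinates]\label{steps}
Let $\sigma\colon\R\to[0,1]$ equal $0$ on $(-\infty,-\frac18]$, equal $1$ on $[\frac18,\infty)$, and have positive derivative in between. For $\tau\in[0,1]$ define a function $\sigma^\tau_{k\nu}$ on $N$ as follows. On the collar of a wall $\Pi$ of type $(k,\nu)$ it is $\sigma(t_\Pi-\tau\beta_\Pi(h))$. Elsewhere it is $0$ if $|x_k|<c_{k\nu}$, and $1$ if $|x_k|>c_{k\nu}$. Set
\[
  \psi_k^\tau=\sgn(x_k)\sum_\nu\sigma_{k\nu}^\tau.
\]
For small $\eps$, the collars of the walls of type $(k,\nu)$ lie in $\{(\nu-1)\eta<|x_k|<\nu\eta\}$. Hence $\psi^\tau=(\psi_1^\tau,\ldots,\psi_m^\tau)\colon\widetilde N\to\R^m$ is smooth and equivariant. It has the following properties:
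\begin{itemize}
\item[(i)] $|\psi_k^\tau-x_k/\eta|\le1$;
\item[(ii)] $\psi_k^0$ is locally a nondecreasing function of~$x_k$;
\item[(iii)] at each point, the differentials $d\psi_k^\tau$ of those components which take non-integer values there are independent;
\item[(iv)] $\sin(\pi\psi_k^1)\,X\psi_k^1<0$ wherever $\psi_k^1\notin\Z$.
\end{itemize}
The first two are immediate. In~(iii), the differentials are nonzero multiples of the forms $dl_\Pi-\eps\tau\beta'_\Pi(h)\,dh$, where $\Pi$ runs over some walls whose collars contain the point. The $dl_\Pi$ are independent along the intersection of these walls by Lemma~\ref{indep}, so (iii) holds for small $\eps$ by compactness. Finally, if $\nu-1<|\psi_k^1|<\nu$, then $\sin\pi|\psi_k^1|$ has sign $(-1)^{\nu-1}$, while $X|\psi_k^1|$ has sign $(-1)^\nu$ by Proposition~\ref{crossing}. This gives~(iv).
\end{construction}

\begin{construction}[cubical approximation]\label{cubical}
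Let $\phi\ge0$ be an even function supported in $[-1,1]$ and nonincreasing on $[0,1]$, such that $\phi(t)+\phi(t-1)=1$ for $0\le t\le1$. Its derivative vanishes at all integers. For $p\in\widetilde N_1$ and $\kappa\in\Z^m$ with $|\kappa-x(p)/\eta|_\infty<3$, set
\[
  \widehat F_p(\kappa)=\max\bigl\{F_p(\eta\kappa')\colon\kappa'\in(2\Z)^m,\ |\kappa'-\kappa|_\infty\le1\bigr\}.
\]
On the cube $|\psi-x(p)/\eta|_\infty<2$ define
\[
  H_p(\psi)=\sum_{\kappa}\widehat F_p(\kappa)\prod_{k=1}^m\phi(\psi_k-\kappa_k).
\]
The derivative $\partial_kH_p$ vanishes when $\psi_k\in\Z$. When $j<\psi_k<j+1$ with $j\in\Z$, it is a nonnegative combination of the differences $\widehat F_p(\kappa+\mb e_k)-\widehat F_p(\kappa)$ with $\kappa_k=j$. In passing from $\kappa$ to $\kappa+\mb e_k$, the range of $\kappa'_k$ changes from $\{j\}$ to $\{j,j+2\}$ if $j$ is even, and from $\{j-1,j+1\}$ to $\{j+1\}$ if $j$ is odd. This has two consequences. First,
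\begin{equation}\label{sign1}
  \sin(\pi\psi_k)\,\partial_kH_p(\psi)\ge0.
\end{equation}
Second, if $F_p$ is monotone in the $k$th variable, then $H_p$ is monotone in the same sense. So Lemma~\ref{monotone} gives
\begin{equation}\label{sign2}
  (Yx_k)(p)\,\partial_kH_p(\psi)\ge0.
\end{equation}

Finally, put
\[
  \Phi^\tau(p)=H_p\bigl(\psi^\tau(p)\bigr).
\]
This is defined by~(i). It is smooth in $(p,\tau)$, because $H_p$ is locally independent of~$p$. It is also $G$-invariant, so we regard it as a function on~$N_1$. By~(i) and~\eqref{gradient}, $|\Phi^\tau-f|\le C\eta$ with $C$ independent of~$\eta$. We assume that $\eta$ was taken so small that $C\eta<\frac14$.
\end{construction}

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge1$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $M$ admits a totally hyperbolic action of~$\R^n$;
\item[(b)] $M$ admits a hyperbolic frame;
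\item[(c)] $TM$ is stably isomorphic to a sum of real line bundles.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (a) implies~(b), and (b) implies~(c) by Theorem~\ref{obstruction}. Assume~(c), and carry out the constructions above.

By compactness, finitely many of the functions $H_p$ suffice to describe $\Phi^\tau$ locally on all of~$N_1$. By Sard's theorem they have a common regular value $b$ with $|b|<\frac14$. The sets
\[
  M^\tau=\{\Phi^\tau=b\},\qquad0\le\tau\le1,
\]
are compact and lie in the interior of~$N_1$. We have
\begin{equation}\label{chain}
  d\Phi^\tau=\sum_k\partial_kH_p(\psi^\tau)\,d\psi_k^\tau.
\end{equation}
At a point of $M^\tau$ at least one coefficient in this sum is nonzero, and nonzero coefficients occur only for those $k$ with $\psi_k^\tau\notin\Z$. By property~(iii) of Construction~\ref{steps}, $d\Phi^\tau\ne0$ on~$M^\tau$. Hence the $M^\tau$ are closed hypersurfaces, and they are all diffeomorphic by Ehresmann's fibration theorem.

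Next we identify~$M^0$. By~\eqref{chain}, \eqref{sign2} and property~(ii), we have $Y\Phi^0\ge0$ on~$N_1$. For small $t>0$ the hypersurface $\{\Phi^0+tf=b\}$ is diffeomorphic to~$M^0$, and $Y(\Phi^0+tf)>0$. Since $Yf>0$, each trajectory of $Y$ runs from $M\times\{-1\}$ to $M\times\{1\}$. Along it the function $\Phi^0+tf$ increases from a value below $b$ to a value above~$b$. So each trajectory crosses this hypersurface exactly once, and transversely. It follows that $M^1\cong M^0\cong M$.

Finally, evaluate~\eqref{chain} on $X$ for $\tau=1$. By~\eqref{sign1} and property~(iv), each term with a nonzero coefficient is negative. Hence $X\Phi^1<0$ on~$M^1$, so $X=X_{\mb u}$ is transverse to~$M^1$. The form $\omega$ is exact and nondegenerate by Construction~\ref{form} and Lemma~\ref{estimates}. By Lemma~\ref{reduction}, it induces a totally hyperbolic action of $\R^{n+1}/\R\mb u\cong\R^n$ on $M^1\cong M$.
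\end{proof}

Condition~(c) can often be read off from the characteristic classes.

\begin{corollary}\label{cases}
Let $M$ be a closed connected manifold.
\begin{itemize}
\item[(a)] If $\dim M\le3$, then $M$ admits a totally hyperbolic action.
\item[(b)] If $M$ is oriented and $\dim M=4$, then it admits one if and only if its signature is zero and $w_2(M)$ is a sum of products of classes from $H^1(M;\Z/2)$.
\item[(c)] If $H^1(M;\Z/2)=0$, then $M$ admits one if and only if it is stably parallelisable.
\item[(d)] If some rational Pontryagin class of $M$ of positive degree is nonzero, then $M$ admits none.
\end{itemize}
\end{corollary}
\begin{proof}
In case~(c) all line bundles on $M$ are trivial. A sum of real line bundles has torsion Pontryagin classes, which gives~(d).

Over a complex of dimension at most~$3$, a stable real bundle is determined by $w_1$ and~$w_2$. Wu's formula gives $w_2(M)=w_1(M)^2$ when $\dim M\le3$. So $TM$ is stably isomorphic to the sum of three copies of its determinant bundle, which proves~(a).

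The conditions in~(b) are necessary by~(d), the signature theorem and the Whitney formula. Conversely, suppose that they hold, and write $w_2(M)=\sum_j\alpha_j\alpha'_j$. Denote by $L_\alpha$ the line bundle with $w_1=\alpha$. The bundle
\[
  E=\bigoplus_j\bigl(L_{\alpha_j}^{\oplus3}\oplus L_{\alpha'_j}^{\oplus3}\oplus L_{\alpha_j+\alpha'_j}\bigr)
\]
has $w_1(E)=0$ and $w_2(E)=w_2(M)$. So the stable bundle $TM-E$ is spin, and it is determined by its class $p_1/2$ in $H^4(M;\Z)\cong\Z$. This class vanishes because the signature is zero. Thus $TM$ is stably isomorphic to~$E$.
\end{proof}

\begin{example}
By Corollary~\ref{cases}~(d), the manifold $\C P^2\times T^{n-4}$ has no totally hyperbolic action for any $n\ge4$. Together with part~(a), this shows that the conjecture of Zung and Minh holds exactly in dimensions $n\le3$. On the positive side, Theorem~\ref{main} applies to every stably parallelisable closed manifold. This includes all homotopy spheres, all compact connected Lie groups and all closed hypersurfaces in Euclidean spaces.
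\end{example}

\begin{example}
A nondegenerate action of $\R^n$ of positive toric degree induces an effective torus action~\cite[\S3]{zu-mi14}. By the theorem of Atiyah and Hirzebruch~\cite{at-hi70}, a closed connected spin manifold with nonzero $\hat A$-genus has no nontrivial smooth circle action. Toric degree zero is excluded by Corollary~\ref{cases}~(d). Hence such a manifold, for instance a K3 surface, carries no nondegenerate action of $\R^n$, $n=\dim M$, of any toric degree.
\end{example}

Theorem~\ref{main} does not cover the case of positive toric degree, where the torus action is part of the data.

\begin{question}
Which effective torus actions on a closed $n$-manifold are induced by nondegenerate actions of~$\R^n$?
\end{question}

\end{document}
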